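\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\zb}{{\bar z}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The exact domain of properness in the Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly where the map sending a conformal metric $e^{2u}g_{+1}$ on $S^2$ to its Gauss curvature is proper. Uniform {\it a priori} estimates hold near $K\in C^2$ if and only if $\D K\neq 0$ at the critical points where $K>0$ and $\D K>0$ at the critical points where $K=0$. This corrects and sharpens a theorem of Anderson. We also prove an estimate which needs no hypothesis on $K$: for every conformal metric, the trace-free Hessian of $e^{-u}$ is bounded by a universal multiple of $\|\nabla^2K\|_\infty^{1/2}$. It locates all blow-up, with no bound assumed on area or total absolute curvature, and it gives compactness and a degree formula on the generic part of the wall where a critical value of $K$ vanishes.
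\end{abstract}

\maketitle

\section{Introduction}

Let $g_{+1}$ be the round metric of the unit sphere $S^2\subset\bR^3$. The Nirenberg problem asks for the functions $K$ which occur as the Gauss curvature of a metric $g=e^{2u}g_{+1}$, that is, for which
\be\label{eq}
Ke^{2u}=1-\D u
\ee
has a solution. Integration gives the Gauss--Bonnet formula
\be\label{gb}
\int_{S^2}Ke^{2u}=4\pi,
\ee
so we work in the space $C^2_+$ of $C^2$ functions which are positive somewhere.

After the work of Moser \cite{M} and Kazdan--Warner \cite{KW}, existence theorems in terms of the critical points of $K$ were obtained variationally by Chang--Yang \cite{CY}, Han \cite{H} and Chang--Liu \cite{ChL}. For positive $K$ with $\D K\ne0$ at all critical points, Chang--Gursky--Yang \cite{CGY} proved {\it a priori} estimates and computed the degree. When $K$ changes sign, \eqref{gb} controls neither the area nor $\int|K|e^{2u}$. Estimates in this case were obtained with moving planes by Chen--Li \cite{CL1}, \cite{CL2} and De Marchis--L\'opez-Soriano--Ruiz \cite{DLR}, assuming that $K\in C^{2,\alpha}$ and $\nabla K\neq0$ on $\{K=0\}$. Some such assumption is needed: on surfaces of higher genus, solutions blow up at maxima of $K$ of height zero \cite{DL}, \cite{BGS}.

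Anderson \cite{A} formulated the question as that of properness of the Fredholm map
$$\pi:C^{m,\alpha}\to C^{m-2,\alpha}_+,\qquad \pi(u)=e^{-2u}(1-\D u),\qquad m\ge4.$$
Let $\cN$ be the set of $K$ with $\D K\neq0$ at each critical point where $K>0$. Let $\cC$ be the set of $K$ with $\D K(q)>0$ at each zero $q$ near which $K=\chi\,{\rm dist}(\cdot,q)^{2a}$ for some $a\geq1$ and some continuous $\chi$. In particular $\cC$ places no restriction on non-degenerate saddles. Theorem 1.1 of \cite{A} states that $\pi$ is proper over $\cC\cap\cN$.

This statement needs correction. Let $w_0=2x_1^2+x_2^2$ and $u_\e=-\log(w_0+\e)$. By \eqref{Kw} below, the corresponding curvature is
\be\label{ex}
K_\e=2x_2^2-4x_1^2-w_0^2+\e(6-4w_0)+\e^2 .
\ee
The critical points of $K_0$ are $\pm e_1$, where $K_0=-8$; $\pm e_2$, where $K_0=1$ and $\D K_0=-16$; and $\pm e_3$, which are non-degenerate saddles with $K_0=0$ and $\D K_0=-4$. Hence $K_\e\in\cC\cap\cN$ for all small $\e\geq0$. But $K_\e\to K_0$ smoothly, while $\max u_\e$ and the area tend to infinity.

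To state the correct result, define
\be\label{B}
B(K)=\{\nabla K=0,\ K>0,\ \D K=0\}\ \cup\ \{\nabla K=0,\ K=0,\ \D K\le0\}\subset S^2 .
\ee
These are the critical points at which $(K,-\D K)$ lies on the boundary of the first quadrant. Let
$$\cR=\{K\in C^2_+: B(K)=\emptyset\}.$$
This set is open and dense in $C^2_+$.

\begin{theorem}\label{main}
Let $K\in C^2_+$.

{\rm(i)} If $K\in\cR$, there are a neighborhood of $K$ in $C^2$ and a constant $C$ such that $|u|\le C$ for every solution of \eqref{eq} with curvature in this neighborhood.

{\rm(ii)} If $K\notin\cR$, there are smooth functions $h_i\to0$ in $C^\infty$ and solutions $u_i$ with curvature $K+h_i$ such that $\max u_i\to\infty$.

Consequently $\cR\cap C^{m-2,\alpha}$ is the largest open subset of $C^{m-2,\alpha}_+$ over which $\pi$ is proper.
\end{theorem}

For $K\in C^{2,\alpha}$, the set $\cR$ is a proper subset of $\cC\cap\cN$, so the conclusion of (i) is among the assertions of \cite{A}. The argument there passes through an area bound over $\cC$, which \eqref{ex} violates. Our proof is independent of it.

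Whenever the solutions of \eqref{eq} form a bounded set, they have a Leray--Schauder degree $d(K)$, cf.~Section 3. Let $\iota(K)$ be the total Poincar\'e--Hopf index of $\nabla K$ on the open set $\{K>0,\ \D K<0\}$. It is defined whenever the critical points in this set form a compact set, in particular on $\cR$. For a Morse function, $\iota(K)$ is the number of positive local maxima minus the number of saddles with $K>0$ and $\D K<0$.

\begin{theorem}\label{deg}
For all $K\in\cR$,
\be\label{degform}
d(K)=\iota(K)-1 .
\ee
In particular \eqref{eq} is solvable if $\iota(K)\neq1$.
\end{theorem}

For $K>0$ this is the formula of \cite{CGY}. Its extension to functions of variable sign was put forward in \cite{A} for the components of $\cC\cap\cN$, but $\iota$ is not constant on these: it jumps at the function $K_0$ of \eqref{ex}.

By Theorem \ref{main}, $u$ itself cannot be estimated uniformly beyond $\cR$. The next result shows that $e^{-u}$ can always be estimated, up to an element of the four-dimensional space $\cA$ of affine functions $a+b\cdot x$ on $S^2$. We write $\mathring\nabla^2$ for the trace-free Hessian of $g_{+1}$.

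\begin{theorem}\label{univ}
There is a universal constant $C$ such that every solution of \eqref{eq}, for every $K\in C^2$, satisfies
\be\label{univest}
\|\mathring\nabla^2e^{-u}\|_{\infty}^2\le C\,\|\nabla^2K\|_\infty .
\ee
Hence for each $1<p<\infty$, the distance in $W^{2,p}$ from $e^{-u}$ to $\cA$ is at most $C_p\|\nabla^2K\|_\infty^{1/2}$.
\end{theorem}

Nothing is assumed here about the sign, the zero set or the critical points of $K$, or about the area. The exponents are forced by scaling, and no $C^{1,\alpha}$ norm of $K$ with $\alpha<1$ would suffice, cf.~Remark \ref{sharp}.

Theorem \ref{univ} gives a description of an arbitrary unbounded sequence of solutions with $K_i\to K$ in $C^2$, cf.~Theorem \ref{blow}. In particular, the maximum points of such a sequence accumulate only on $B(K)$. This leads to estimates for a fixed $K$ on the boundary of $\cR$.

\begin{theorem}\label{wall}
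Let $K\in C^2_+$. Suppose that each point of $B(K)$ is a zero of $K$, and is either a non-degenerate critical point or a local maximum. Then for some $t_0>0$ the solutions with curvature $K-t$, $0\le t\le t_0$, are uniformly bounded, and \eqref{degform} holds for $K$.

On the other hand, there is a smooth $K\in C_+^2$, with $\D K\ne0$ at every critical point where $K\geq0$, for which the set of solutions of \eqref{eq} is not compact.
\end{theorem}

Thus every Morse function in $\cN$ has a compact set of solutions, of degree $\iota(K)-1$, whatever its behavior at level zero, while for general $K\in\cN$ compactness fails. Existence of solutions for Morse functions with a local maximum at level zero is treated in \cite[Theorem 1.5]{A}. We do not address existence when the degree vanishes.

The proofs rest on a fourth order equation for $e^{-u}$, \eqref{id2} below. It is a variable curvature form of the computation of Obata \cite{O}, whose use in dimension two is developed by Hang--Wang \cite{HW}. We also use the observation of \cite{DLR} that Kato's inequality controls the negative part of $u$.

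\smallskip

Section 2 proves Theorem \ref{main}(i). Section 3 proves Theorem \ref{deg} and deduces Theorem \ref{main}(ii). Section 4, which is independent of Section 3, proves Theorem \ref{univ}. Section 5 treats blow-up at the boundary of $\cR$ and proves Theorem \ref{wall}.

\section{Properness of $\pi$}

Derivatives and integrals are taken with respect to $g_{+1}$, and in this section $C$ depends only on a bound for $\|K\|_{C^2}$ unless a limit function is involved. Solutions with $K\in C^2$ lie in $W^{4,p}$ for all $p<\infty$, and identities involving four derivatives hold almost everywhere.

It is enough to bound $u$ from above. Indeed an upper bound controls $\D u$, hence the oscillation of $u$, and \eqref{gb} bounds $\max u$ from below. Elliptic regularity then bounds $u$ in $W^{4,p}$. If moreover $K_i\to K$ in $C^{m-2,\alpha}$, a bounded sequence of solutions subconverges in $C^{m,\alpha}$ by the Schauder estimates.

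Set
$$w=e^{-u},\qquad E=\mathring\nabla^2w,\qquad P=\D(\D+2),\qquad I=\int e^u .$$
The kernel of $P$ is $\cA$, and functions in $\cA$ have vanishing trace-free Hessian. Equation \eqref{eq} reads
\be\label{Kw}
K=w^2+w\D w-|\nabla w|^2 .
\ee

\begin{lemma}
One has $Pw=2\dv\dv E$ and
\begin{align}
\nabla K&=2w^2\dv(w^{-1}E),\label{id1}\\
w\,Pw&=\D K+2|E|^2 .\label{id2}
\end{align}
\end{lemma}

\begin{proof}
Since $\dv\nabla^2w=\nabla\D w+\nabla w$ on $S^2$,
\be\label{divE}
2\dv E=\nabla(\D w+2w).
\ee
Differentiating \eqref{Kw} gives $\nabla K=2w\dv E-2E(\nabla w)$, which is \eqref{id1}. In the divergence of this expression the two terms $\pm2\langle\nabla w,\dv E\rangle$ cancel, which leaves $\D K=2w\dv\dv E-2|E|^2$.
\end{proof}

\begin{lemma}\label{intest}
Every solution satisfies
\begin{gather}
\int(\D K+2|E|^2)e^u=0,\qquad \int|Pw|\le CI,\label{i1}\\
\int|\nabla K|^2e^{2u}\le CI,\qquad \int K^2e^{2u}\le C(1+I).\label{i2}
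\end{gather}
\end{lemma}

\begin{proof}
Divide \eqref{id2} by $w$ and integrate. This gives the identity in \eqref{i1}. Hence $\int|E|^2e^u\le CI$, and the bound on $Pw$ follows from \eqref{id2}. By \eqref{id1} and the Cauchy--Schwarz inequality,
$$\int|\nabla K|^2e^{2u}=-2\int\langle\nabla^2K,E\rangle e^u\le CI .$$
Finally write $u=u^+-u^-$ and multiply \eqref{eq} by $K$:
$$\int K^2e^{2u}=\int K-\int u^+\D K+\int u^-\D K .$$
The second term is at most $CI$, since $u^+\le e^u$. By Kato's inequality, $\D u^-\ge 1_{\{u<0\}}(Ke^{2u}-1)\geq-C$. So $\D u^-$ is a measure which is bounded below and has total mass zero, and its total variation is at most $C$. Integration by parts then bounds the third term.
\end{proof}

\begin{lemma}\label{green}
One can write $w=\psi+v$ with $\psi\in\cA$ and
\be\label{vest}
\|v\|_{C^1}+\|E\|_\infty\le CI .
\ee
Moreover, along any minimizing unit speed geodesic $\gamma$,
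\be\label{taylor}
|v(\gamma(r))-v(\gamma(0))-r\,dv(\dot\gamma(0))|\le CI\,r^2(1+|\log r|).
\ee
\end{lemma}

\begin{proof}
Let $G(t)=\frac1{8\pi}(1-t)\log(1-t)$, where $t=x\cdot y$. As functions of $x$,
$$8\pi(\D+2)G=2\log(1-t)+3t+1,\qquad \D\log(1-t)=4\pi\delta_y-1,$$
so that $PG=\delta_y-\frac1{4\pi}(1+3t)$. Put $v(x)=\int G(x\cdot y)Pw(y)\,dy$. Since $Pw$ is orthogonal to $\cA$, we have $Pv=Pw$ and $w-v\in\cA$.

The kernel and its gradient are bounded. Its trace-free Hessian is the trace-free part of $G''(t)\,dt\otimes dt$. This is bounded as well, since $8\pi G''|dt|^2=1+t$. Hence \eqref{vest} follows from \eqref{i1}. The full Hessian of the kernel is at most $C(1+|\log{\rm dist}(x,y)|)$, and the integral of this over a geodesic segment of length $r$ is at most $Cr(1+|\log r|)$, uniformly in $y$. This gives \eqref{taylor}.
\end{proof}

The next result handles sequences for which the affine part diverges.

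\begin{proposition}\label{conc}
Let $u_i$ be solutions with $K_i\to K$ in $C^2$. Suppose $\lambda_i\to\infty$ and $w_i/\lambda_i\to\psi$ uniformly, where $0\neq\psi\in\cA$. Then $\psi=c(1-x\cdot q)$ with $c>0$ and $q\in B(K)$.
\end{proposition}

\begin{proof}
We have $\psi\ge0$, and $\psi>0$ would contradict \eqref{gb}. So $\psi=c(1-x\cdot q)$ for some $q\in S^2$. Outside the disc $D_\rho(q)$ we have $e^{u_i}\le C_\rho/\lambda_i$ for large $i$. On the other hand $\lambda_iI_i\to\infty$ by Fatou's lemma, because $\int\psi^{-1}=\infty$. Thus the probability measures with density $e^{u_i}/I_i$ converge to $\delta_q$, and \eqref{i1} gives
\be\label{lap}
\D K(q)=-2\lim I_i^{-1}\int|E_i|^2e^{u_i}\le0 .
\ee
If $K(q)=0$ and $\nabla K(q)=0$, then $q\in B(K)$ and we are done.

Otherwise $K_i^2+|\nabla K_i|^2$ is bounded away from zero near $q$, and \eqref{i2} gives $\int e^{2u_i}\le C(1+I_i)$. By the Cauchy--Schwarz inequality on $D_\rho(q)$,
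$$I_i\le C\rho\,(1+I_i)^{1/2}+C_\rho/\lambda_i .$$
As $\rho$ is arbitrary, $I_i\to0$. Then $\|E_i\|_\infty\to0$ by \eqref{vest}, and so $\D K(q)=0$ by \eqref{lap}. If $\nabla K(q)\neq0$, the first estimate in \eqref{i2} shows that the area tends to zero, contrary to \eqref{gb}. Hence $\nabla K(q)=0$ and $K(q)\ne0$. Since the area outside any neighborhood of $q$ tends to zero, \eqref{gb} forces $K(q)>0$. Thus again $q\in B(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Suppose that $K_i\to K\in\cR$ in $C^2$ and $\max u_i\to\infty$. On the compact set where $K$ and $\nabla K$ both vanish we have $\D K>0$. Hence there are $A,\delta>0$ such that, for large $i$,
$$\D K_i+A\,(K_i^2+|\nabla K_i|^2)^{1/2}\ge\delta\quad\text{on }S^2 .$$
Multiply by $e^{u_i}$ and integrate. The first term contributes a non-positive amount by \eqref{i1}, so \eqref{i2} gives $\delta I_i\le CA(1+I_i)^{1/2}$. Therefore $I_i$ is bounded.

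Write $w_i=\psi_i+v_i$ as in Lemma \ref{green}; then $v_i$ is bounded in $C^1$. If $\psi_i$ is unbounded, Proposition \ref{conc} applies to a subsequence with $\lambda_i=\|\psi_i\|_\infty$, and produces a point of $B(K)=\emptyset$. So $\psi_i$ is bounded. Let $r$ be the distance to a minimum point of $w_i$. By \eqref{taylor},
$$w_i\le\min w_i+Cr^2(1+|\log r|).$$
Since $\min w_i\to0$ and $\int_0^1\frac{dr}{r(1+|\log r|)}=\infty$, it follows that $I_i=\int w_i^{-1}\to\infty$. This is a contradiction.
\end{proof}

\section{Degree computations}

The solutions of \eqref{eq} are the zeros of the map
$$u\mapsto u-(1-\D)^{-1}(u+Ke^{2u}-1),$$
a compact perturbation of the identity on $C^0(S^2)$. When they form a bounded set, $d(K)$ denotes the degree of this map on a large ball. It is constant along any path of curvatures whose solutions are uniformly bounded. By Theorem \ref{main}(i), it is locally constant on $\cR$. The function $\iota$ is also locally constant on $\cR$, since by \eqref{B} no critical point can enter or leave the set $\{K>0,\ \D K<0\}$.

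We use the following theorem of Chang--Gursky--Yang \cite{CGY}: \emph{if $K$ is a smooth positive Morse function with $\D K\neq0$ at each critical point, then}
\be\label{cgy}
d(K)=\sum_{\nabla K(q)=0,\ \D K(q)<0}(-1)^{{\rm ind}\,q}-1 .
\ee
Orientation conventions in the literature differ by an overall sign, which plays no role here. We adopt the one for which \eqref{cgy} holds.

\begin{proof}[Proof of Theorem \ref{deg}]
By \eqref{cgy} and local constancy, it suffices to join $K$ within $\cR$ to a positive function. We may assume that $K$ is smooth, that $0$ is a regular value, and that $\Omega=\{K<0\}$ is not empty.

Solve $\D h=1$ in $\Omega$ with $h=0$ on $\partial\Omega$. Then $h<0$ in $\Omega$. By the Hopf lemma, $\langle\nabla h,\nabla K\rangle>0$ on a collar $\{-\e\le K\le0\}$, and $Ah\le K$ in $\Omega$ for some $A>0$. Let $\chi$ be a smooth non-decreasing function equal to $0$ on $(-\infty,-\e]$ and to $1$ on $[-\e/2,\infty)$. Set
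$$\tilde K=\chi(K)K+(1-\chi(K))Ah\quad\text{in }\Omega,\qquad \tilde K=K\quad\text{elsewhere}.$$
The functions $K$ and $\tilde K$ agree on $\{K\ge-\e/2\}$ and are both negative off this set. So the segment between them lies in $\cR$. On the collar,
$$\langle\nabla\tilde K,\nabla K\rangle=\chi|\nabla K|^2+(1-\chi)A\langle\nabla h,\nabla K\rangle+\chi'(K-Ah)|\nabla K|^2>0 .$$
Hence $\D\tilde K=A>0$ at every critical point of $\tilde K$ in $\Omega$. At the remaining critical points, $\tilde K>0$ and $\D\tilde K\neq0$. It follows that $\tilde K+c\in\cR$ for all $c\geq0$, and this function is positive for large $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
All perturbations in this proof are smooth and can be taken arbitrarily small in $C^\infty$.

Let $q\in B(K)$, with normal coordinates $(x,y)$ at $q$ and $r^2=x^2+y^2$. Suppose first that $q$ is non-degenerate. Choose a closed disc $D$ about $q$ containing no other critical point, and a cutoff $\eta$ supported in its interior and equal to $1$ near $q$. For small $\e>0$, the functions
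\be\label{pm}
K^\pm=K\pm\e\eta\,(1-r^2)
\ee
have $q$ as their only critical point in $D$, and it is non-degenerate. By \eqref{B}, $K^+(q)>0$ and $\D K^+(q)<0$, while either $K^-(q)<0$ or $\D K^-(q)>0$. In particular $q\notin B(K^\pm)$.

This shows that every $K\in C^2_+$ can be perturbed into $\cR$. Indeed, by Sard's theorem $K$ becomes a Morse function on adding a generic linear function, and \eqref{pm} then removes the finitely many points of $B(K)$.

Now let $q\in B(K)$ be arbitrary. Adding a small multiple of $x^2-y^2$, cut off near $q$, makes $q$ non-degenerate and does not change $K$, $\nabla K$ or $\D K$ at $q$. Form $K^\pm$ as in \eqref{pm}. Since $\cR$ is open, two successive perturbations give a small $h$ with both $K^++h$ and $K^-+h$ in $\cR$. These two functions agree outside $D$. Each has exactly one critical point in $D$, which is non-degenerate and contributes to $\iota$ for $K^++h$ but not for $K^-+h$. By Theorem \ref{deg}, their degrees differ by one. So the solutions over the segment joining them are not uniformly bounded. This segment consists of arbitrarily small smooth perturbations of the original $K$, which proves (ii).
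\end{proof}

The last statement of Theorem \ref{main} follows from (i), (ii) and the remarks on regularity at the start of Section 2.

\section{The universal estimate}

Let $z$ be a stereographic coordinate and $V=\frac12(1+|z|^2)w$, so that $g=V^{-2}|dz|^2$. Put
$$F=V_{zz},\qquad k=VV_{z\zb}-|V_z|^2 .$$
Then $k=K/4$ and $|E|=\sqrt2\,(1+|z|^2)|F|$. Differentiating $k$ gives the flat forms of \eqref{id1} and \eqref{id2}:
\be\label{flat}
k_z=VF_\zb-FV_\zb,\qquad VF_{\zb\zb}=k_{z\zb}+|F|^2 .
\ee
We write $D$ for Euclidean derivatives and $D_r=\{|z|<r\}$. The \emph{rescaling by $\rho$},
$$V(z)\mapsto\rho^{-2}V(\rho z),$$
replaces $k$ by $\rho^{-2}k(\rho z)$, and so preserves the supremum norms of $F$ and $D^2k$.

For $r>0$ define
$$a=\frac1{\pi r^2}\int_{D_r}V_{z\zb},\qquad m=\frac1{2\pi}\int_{|z|=r}\frac z{\zb}\,F\,d\theta,\qquad n=\frac1\pi\int_{D_r}F_{\zb\zb}.$$
A prime denotes the derivative with respect to $\tau=\log r^2$.

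\begin{lemma}\label{local}
Let $V$ be a real function in $W^{2,p}_{loc}(\bC)$ for all $p<\infty$, with $|F|\le1$.

{\rm(i)} If $V\in W^{4,p}_{loc}$, then $m$ is real, $|m|\le1$, $a'=m$ and $m'+m=n$.

{\rm(ii)} One has $|a(r)-a(1)|\le2|\log r|$. On $D_r$,
$$V=V(0)+DV(0)\cdot z+a(r)|z|^2+R,$$
where $|R|\le Cr^2$, $|DR|\le Cr$ and $\int_{D_r}|D^2R|^p\le C_pr^2$.

{\rm(iii)} If $V\ge0$ and $V(0)=0$, then $V=O(|z|^2|\log|z||)$ as $z\to0$. If also $k\in C^1$, then $k(0)=0$ and $Dk(0)=0$.
\end{lemma}

\begin{proof}
Let $M(s)$ be the mean of $V$ on the circle $|z|^2=s$. In polar coordinates one finds $a=M_s$ and $m=sM_{ss}$, and the mean of $V_{z\zb}$ on the circle is $a+m$. The divergence theorem gives $n=(a+m)'$. This proves (i) and, after mollification, the first claim of (ii).

For the rest of (ii) we may take $r=1$. The function $H=V_{z\zb}$ is real and $H_z=F_\zb$. Ne\v cas' inequality \cite{N} gives
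$$\|H-a(1)\|_{L^p(D_1)}\le C_p\|DH\|_{W^{-1,p}(D_1)}\le C_p .$$
This bounds $D^2R$ in $L^p$. Since $R$ and $DR$ vanish at $0$, Morrey's inequality bounds them on $D_1$.

In (iii) we have $DV(0)=0$. By (ii), for small $r$, $V\le Cr^2|\log r|$ and $|DV|\le Cr|\log r|$ on $D_r$, and the mean of $|H|$ over $D_r$ is at most $C|\log r|$. So the mean of $|k|$ over $D_r$ is $O(r^2\log^2r)=o(r)$.
\end{proof}

\begin{proposition}\label{plane}
There is a universal constant $C$ with the following property. If $V>0$ lies in $W^{4,p}_{loc}(\bC)$ for all $p<\infty$, if $k\in C^2$, and if $|F|$ attains its supremum, then $\sup|F|^2\le C\sup|D^2k|$.
\end{proposition}

\begin{proof}
Suppose not. After multiplying by constants, translating and rescaling, we obtain $V_i$ with
$$|F_i|\le|F_i(0)|=1,\qquad V_i(0)=1,\qquad \sup|D^2k_i|\to0 .$$
Let $\alpha_i=a_i(1)$. Since $V_i>0$ on the unit circle, Lemma \ref{local}(ii) gives $|DV_i(0)|\le\alpha_i+C$. Passing to subsequences freely, we distinguish two cases.

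\smallskip
{\bf Case 1: $\alpha_i$ is bounded.} By Lemma \ref{local}(ii), $V_i$ converges in $C^1_{loc}$ and weakly in $W^{2,p}_{loc}$ to some $V\geq0$, with $|F|\le1$ and
\be\label{growth}
V\le C(1+|z|^2\log(2+|z|)).
\ee
The functions $k_i$ are bounded in $L^p_{loc}$. So they converge in $C^2_{loc}$ to an affine function $k$, and $k=VV_{z\zb}-|V_z|^2$ almost everywhere. On $\{V>0\}$, the equation $(\log V_i)_{z\zb}=k_i/V_i^2$ shows that the convergence is in $C^3_{loc}$ and that $V$ is smooth. In particular $|F(0)|=1$.

Suppose $V>0$ everywhere. Then $F_{\zb\zb}=|F|^2/V$, so $n$ is positive and non-decreasing. From $m'+m=n$ and $|m|\le1$ we see that $n\le1$ and that $m$ has a positive limit as $\tau\to\infty$. The mean of $|F|^2$ on $|z|=r$ is at least $m^2$. Hence \eqref{growth} gives $n'\ge c/\tau$ for large $\tau$, contradicting $n\le1$.

Suppose instead $V(z_0)=0$. By Lemma \ref{local}(iii), the affine function $k$ vanishes identically. So $\log V$ is harmonic where it is finite, and therefore subharmonic on $\bC$. Its Riesz measure $\frac1{2\pi}\D\log V$ has total mass at most $2$ by \eqref{growth}, and mass at least $2$ at $z_0$ by Lemma \ref{local}(iii). Thus $\log V-2\log|z-z_0|$ is an entire harmonic function, which is constant by \eqref{growth}. Then $F\equiv0$, a contradiction.

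\smallskip
{\bf Case 2: $\alpha_i\to\infty$.} Rescale by $\alpha_i^{-1/2}$. Now $V_i(0)=\alpha_i$, and $a_i(r)=\alpha_i+O(\log\alpha_i)$ for each fixed $r$. Positivity again gives $|DV_i(0)|\le C\alpha_i$. By Lemma \ref{local}(ii), $V_i/\alpha_i$ converges in $W^{2,p}_{loc}$ to $|z-z_0|^2+c$, where $c\ge0$ and $|z_0|^2+c=1$.

Move the origin to a minimum point of $V_i$ on $\overline{D_3}$; these points converge to $z_0$. Then
\be\label{neck}
V_i/\alpha_i\to\psi=|z|^2+c,\qquad DV_i(0)=0,\qquad V_i\geq V_i(0)\ \text{ on }D_1,
\ee
and $|F_i|=1$ at points converging to a point where $\psi=1$. From now on $a_i,m_i,n_i$ refer to the new origin. By \eqref{neck}, $a_i(1)/\alpha_i\to1$ still holds.

{\it The limit of $F_i$.} By \eqref{flat}, $(F_i)_{\zb\zb}\to0$ locally uniformly on $\{\psi>0\}$. The operator $\partial_\zb^2$ is elliptic, so $F_i\to F$ in $C^1_{loc}$ on this set, with $F_{\zb\zb}=0$ and $\max|F|=1$. The function $F_\zb$ is holomorphic, and $|F_\zb|\le C/|z|$ by interior estimates. So $F_\zb=\gamma/z$ for a constant $\gamma$, which vanishes if $c>0$. The function $F-\gamma\zb/z$ is bounded and holomorphic, hence equal to a constant $\beta$. By the first identity in \eqref{flat},
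$$(k_i)_z/\alpha_i\to\psi F_\zb-zF=-\beta z .$$
As $D^2k_i\to0$, this limit is constant, and so $\beta=0$. Hence $|\gamma|=1$ and $c=0$. Also $m_i\to\gamma$ at $r=1$, so $\gamma$ is real, i.e.~$\gamma=\pm1$.

{\it Monotonicity along the neck.} We drop the index on $V,m,n$ and regard $m,n$ as functions of $\tau$. Let $\e_i=\sup|(k_i)_{z\zb}|\to0$. For $i$ large and $|\tau|\le\alpha_i/4$, Lemma \ref{local}(ii) gives
$$\tfrac12\alpha_ir^2\le V-V(0)\le2\alpha_ir^2\quad\text{on }|z|=r .$$
By \eqref{flat}, $n'$ is $r^2$ times the mean of $(k_{z\zb}+|F|^2)/V$ over $|z|=r$. Hence in this range
\be\label{nprime}
|n'|\le\frac4{\alpha_i},\qquad n'\geq\frac{r^2m^2}{V(0)+2\alpha_ir^2}-\frac{2\e_i}{\alpha_i}.
\ee
Let $L=\alpha_i/8$. Integrating $m'+m=n$ gives
$$m(\tau)=e^{-L}m(\tau-L)+\int_0^Le^{-s}n(\tau-s)\,ds .$$
Together with $|m|\le1$ and the first bound in \eqref{nprime}, this shows that $m-n\to0$ uniformly on $[-L,L]$. By the second bound in \eqref{nprime}, $n$ decreases by at most $\e_i$ on any subinterval of $[-L,L]$.

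Let $J=[0,L]$ if $\gamma=1$, and $J=[-L,0]$ if $\gamma=-1$. Since $n(0)\to\gamma$, we get $\gamma n\geq1-o(1)$ on $J$. Since $|m|\le1$, it follows that
\be\label{const}
m\to\gamma\quad\text{and}\quad n\to\gamma\quad\text{uniformly on }J .
\ee

We claim that $V(0)\le\alpha_ir^2$ throughout $J$ for large $i$. This holds for $r\ge1$, because $V(0)/\alpha_i\to c=0$. If the claim fails, then $V(0)=\alpha_ir^2$ for some $r<1$ with $\tau\in J$. By \eqref{flat} and \eqref{neck}, $|F_{\zb\zb}|\le2/V(0)$ on $D_r$. Thus $|n(\tau)|\le2/\alpha_i$, contrary to \eqref{const}.

Now \eqref{nprime} gives $n'\ge(1-o(1))/(3\alpha_i)$ on $J$. So $n$ increases by at least $\frac1{24}-o(1)$ across $J$. This contradicts \eqref{const} and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Center the coordinate $z$ at a maximum point of $|E|$. Then $|F|$ attains its supremum at $0$, where $|E|=\sqrt2|F|$. Since $\nabla K$ vanishes somewhere, $\|\nabla K\|_\infty\le C\|\nabla^2K\|_\infty$, and hence $\sup|D^2k|\le C\|\nabla^2K\|_\infty$. So \eqref{univest} follows from Proposition \ref{plane}.

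Let $v$ be the component of $w$ orthogonal to $\cA$. Then $(\D+2)v$ has mean zero, and by \eqref{divE} its gradient is $2\dv E$. By elliptic estimates, $\|v\|_{W^{2,p}}\le C_p\|(\D+2)v\|_{L^p}\le C_p\|E\|_{L^p}$.
\end{proof}

\begin{remark}\label{sharp}
Let $\frac32<\sigma<2$ and $w=(x_1^2+\e^2)^{\sigma/2}$. By \eqref{Kw} and homogeneity, $K$ stays bounded in $C^{1,2\sigma-3}$ as $\e\to0$. But $|E|=\sigma\e^{\sigma-2}/\sqrt2$ on $\{x_1=0\}$. So no $C^{1,\alpha}$ norm of $K$ with $\alpha<1$ controls $E$.
\end{remark}

\section{Blow-up at the boundary of $\cR$}

\begin{theorem}\label{blow}
Let $u_i$ be solutions with $K_i\to K\in C^2_+$ in $C^2$. Suppose that $u_i(q_i)=\max u_i\to\infty$ and $q_i\to q$. Then $q\in B(K)$, and along a subsequence one of the following holds.

{\rm(a)} There are $\lambda_i\to\infty$ with $e^{-u_i}/\lambda_i\to1-x\cdot q$ in $C^1$.

{\rm(b)} The functions $e^{-u_i}$ converge in $C^1$ to some $w\geq0$, whose zero set contains $q$ and is contained in $B(K)\cap\{K=0\}$.

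If moreover $K(q)=0$ and $q$ is non-degenerate, then for large $i$ the critical point $p_i$ of $K_i$ near $q$ satisfies $K_i(p_i)>0$.
\end{theorem}

Alternative (b) occurs in \eqref{ex}. The last statement requires a Liouville theorem. We prove it with moving planes on the cylinder, as in \cite{CGS}; for a related result with $c>0$ and $Q$ negative definite, see \cite{S}.

\begin{lemma}\label{liou}
Let $Q\not\equiv0$ be a quadratic form on $\bR^2$ and let $c\le0$. Then the equation $-\D U=(c+Q)e^{2U}$ on $\bR^2$ has no solution which is bounded above and satisfies $U(z)+4\log|z|\to+\infty$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
On the cylinder $\bR\times S^1$, the function $Y(t,\theta)=U(e^{t+i\theta})+2t$ solves
$$-\D Y=he^{2Y},\qquad h=ce^{-2t}+Q(e^{i\theta}),$$
and $h_t\geq0$. We first show that $Y_t>0$. For $t<\lambda$ let
$$Z_\lambda(t,\theta)=Y(2\lambda-t,\theta)-Y(t,\theta).$$
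As $h_t\ge0$, we have $-\D Z_\lambda\geq bZ_\lambda$ with $b$ locally bounded. Since $U$ is bounded above,
\be\label{Z}
Z_\lambda\ge(U+4\log|z|)\big|_{z=e^{2\lambda-t+i\theta}}-4\lambda-C .
\ee
So $Z_\lambda\to+\infty$ as $t\to-\infty$, locally uniformly in $\lambda$.

Choose $t_0$ with $Y_t>0$ for $t\le t_0$. Then $Z_\lambda>0$ for all sufficiently negative $\lambda$: this follows from monotonicity where $2\lambda-t\le t_0$, and from \eqref{Z} elsewhere. Whenever $Z_\lambda\geq0$, the strong maximum principle and the Hopf lemma give $Z_\lambda>0$ and $Y_t(\lambda,\cdot)>0$. Together with \eqref{Z}, this shows that the set of $\lambda$ with $Z_\lambda>0$ is both closed and open. Hence it is all of $\bR$, and $\xi=Y_t>0$ everywhere.

Differentiating the equation gives $-\D\xi\geq2he^{2Y}\xi=-2\xi\D U$, that is,
$$\D(2U-\log\xi)\geq|\nabla\log\xi|^2 .$$
Let $y(t)$ and $f(t)$ be the circle means of $2U-\log\xi$ and of $\log\xi$. Since $U$ and $\xi=2+z\cdot DU$ are smooth at $z=0$, we have $y_t\to0$ as $t\to-\infty$. Also $\xi$ is not constant, since otherwise $\xi\equiv2$, $U$ is constant and $Q\equiv0$. So $y$ is convex and non-decreasing, $y\to\infty$ as $t\to\infty$, and $y_{tt}\geq f_t^2$. Finally $-f\geq y-C$, as $U$ is bounded above. For large $t$ we obtain
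$$y_t\geq\int_0^tf_t^2\geq\frac{(f(t)-f(0))^2}t\geq\frac{y^2}{2t}.$$
Thus $(-1/y)_t\geq1/(2t)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
By Theorem \ref{univ}, $E_i$ is bounded, and $w_i=\psi_i+v_i$ with $\psi_i\in\cA$ and $v_i$ bounded in every $W^{2,p}$. If $\psi_i$ is unbounded, Proposition \ref{conc} gives (a) and $q\in B(K)$. (The zero of the limit is $q$, because $w_i(q_i)\to0$.)

If $\psi_i$ is bounded, a subsequence of $w_i$ converges in $C^1$ and weakly in $W^{2,p}$ to some $w\geq0$ with $w(q)=0$. Let $x$ be any zero of $w$. Lemma \ref{local}(iii), applied to a constant multiple of $V$ in a coordinate centered at $x$, shows that $K(x)=0$, that $\nabla K(x)=0$, and that $1/w$ is not integrable near $x$. Suppose $\D K(x)>0$. For a cutoff $\eta\geq0$ supported near $x$, \eqref{id2} then gives
$$c\int\eta\,w_i^{-1}\le\int\eta\,Pw_i=2\int\langle\nabla^2\eta,E_i\rangle\le C,$$
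contradicting Fatou's lemma. So $x\in B(K)$, and (b) holds.

For the last statement, suppose that $K_i(p_i)\le0$ along a subsequence. By non-degeneracy, $|\nabla K_i(q_i)|\geq c\,{\rm dist}(p_i,q_i)$, while $K_i(q_i)\le C\,{\rm dist}(p_i,q_i)^2$. In stereographic coordinates centered at $q_i$ this gives
\be\label{loj}
k_i(0)\le C|Dk_i(0)|^2,
\ee
an inequality which is invariant under rescaling. The function $V_i$ has its global minimum at $0$, and $V_i(0)\to0$. Rescale by $V_i(0)^{1/2}$. Then $V_i\geq V_i(0)=1$, and $F_i$ and $D^2k_i$ are bounded. Along a subsequence, $D^2k_i$ converges locally uniformly to a constant non-degenerate matrix. Let $\alpha_i=a_i(1)$ as in Section 4.

Suppose $\alpha_i\to\infty$, and rescale again by $\alpha_i^{-1/2}$. As in Case 2 of Proposition \ref{plane}, $V_i(0)=\alpha_i$ and $V_i/\alpha_i\to1+|z|^2$ in $W^{2,p}_{loc}$. Also $F_i$ subconverges in $C^1_{loc}$ to a bounded entire solution of $F_{\zb\zb}=0$, which is constant. By \eqref{flat}, $(k_i)_z(0)=\alpha_i(F_i)_\zb(0)=o(\alpha_i)$. On the other hand $k_i/\alpha_i^2\to1$ in $L^p_{loc}$, and hence locally uniformly, as $D^2k_i$ is bounded. This contradicts \eqref{loj}.

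So $\alpha_i$ is bounded. As in Case 1, $V_i$ subconverges to some $V\geq1$ satisfying \eqref{growth}, and $k_i$ subconverges in $C^2_{loc}$ to a quadratic polynomial $k$ with non-degenerate Hessian. The critical point of $k$ is a limit of critical points of $k_i$, and for large $i$ these correspond to the $p_i$. Hence the critical value of $k$ is non-positive. After a translation, $U=-\log V$ contradicts Lemma \ref{liou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wall}]
Let $X$ be the set of critical points of $K$ at which $K>0$ and $\D K\le0$. A limit point of $X$ with $K=0$ would lie in $B(K)$, and would be neither an isolated critical point nor a local maximum. So $X$ is compact, and $K\geq2t_0>0$ on $X$ for some $t_0$. Moreover $\D K<0$ on $X$, as $B(K)\subset\{K=0\}$. It follows that $\iota(K)$ is defined, and that $K-t\in\cR$ and $\iota(K-t)=\iota(K)$ for $0<t\le t_0$.

Suppose that $u_i$ are solutions with curvature $K-t_i$, $0\le t_i\le t_0$, and that $u_i(q_i)=\max u_i\to\infty$. By Theorem \ref{main}(i), $t_i\to0$. By Theorem \ref{blow} we may assume $q_i\to q\in B(K)$. Equation \eqref{eq} at the maximum point gives $K(q_i)>t_i\geq0$, so $q$ is not a local maximum. Thus $q$ is non-degenerate and $p_i=q$. The last statement of Theorem \ref{blow} now gives $-t_i>0$, which is false. This proves the uniform bound. Then $d(K)=d(K-t_0)=\iota(K)-1$ by Theorem \ref{deg}.

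For the second statement, take a smooth function $K^0$ which equals
$$-y^2-e^{-1/x^2}\sin^2(1/x)$$
in normal coordinates on a small disc $D$ about a point $q$, and is negative on $\partial D$. Outside $D$ let it be negative, except on one closed disc where its only critical point is a non-degenerate positive maximum. The zeros of $K^0$ in $D$ are $q$ and a sequence of non-degenerate local maxima $z_j\to q$. Choose disjoint closed discs $\Omega_j\subset D$ about $z_j$ which contain no other critical point. Let $\eta_j\geq0$ be a cutoff supported in $\Omega_j$ and equal to $1$ near $z_j$, and set
$$K^j=K^{j-1}+\e_j\eta_j,\qquad \e_j>0 .$$

For $\e_j$ small, $z_j$ is the only critical point of $K^j$ in $\Omega_j$ at which $K^j\ge0$. So $B(K^j)$ consists of local maxima at level zero, and $\iota(K^j)=j+1$. By the first part, the solutions for $K^j$ lie in an open ball of some radius $R_j\geq j$ in $C^0$, and the degree on this ball is $j$. The degree on a fixed ball is stable under $C^0$-small changes of the curvature. We may therefore choose the $\e_j$ inductively, so small that $K^j\to K$ in $C^\infty$ and that the degree for $K$ on the ball of radius $R_j$ is $j$, for every $j$.

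If the solutions for $K$ were bounded, these degrees would eventually be constant. Hence they are unbounded. Finally, the critical points of $K$ with $K\geq0$ are non-degenerate maxima and the point $q$, where $\D K(q)=-2$.
\end{proof}

\end{document}
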